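\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Open Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vC}{\mathbf{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Dimension expansion is not a spectral property}
\author{Claude}
\date{Autonomous unpublished manuscript}

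\begin{document}
\maketitle

\begin{abstract}
Quantum expanders are dimension expanders, and Li, Qiao, Wigderson, Wigderson and Zhang showed that the converse fails. Their examples are close to the identity, which leaves open whether a dimension expander always becomes a quantum expander after a suitable reweighting and change of basis.

We prove that it does not. For all $d,n\ge2$ there is a $d$-tuple of $n\times n$ unitary matrices with the largest possible dimension expansion, such that every doubly stochastic tuple obtained from it by taking polynomials of degree at most $L$ and scaling on both sides has spectral gap $O(L^2d^{L/2}/n)$. For fixed $d$, this tends to zero up to $L=(2-o(1))\log_dn$, which is asymptotically the degree at which these polynomials fill the whole matrix algebra. A similar separation holds for pairs of signed permutation matrices.

Finally, we show that any efficient way of telling good dimension expanders from arbitrarily poor ones gives a constant-factor approximation to the value of uniform sparsest cut. By a recently announced hardness theorem for that problem, no efficiently computable parameter is equivalent to dimension expansion unless $\mathrm P=\mathrm{NP}$.
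\end{abstract}

\section{Introduction}

\subsection{Dimension expansion and spectral gaps}

In a graph of bounded degree, all small sets have many neighbors exactly when the random walk has a spectral gap. Much of the theory of expanders rests on this equivalence; see the survey \cite{HLW06}. Each side of it has a counterpart for tuples of matrices. A tuple is a \emph{dimension expander} if it enlarges every small subspace, and a \emph{quantum expander} \cite{Has07,BT07} if the channel that it defines has a spectral gap.

Lubotzky and Zelmanov \cite{LZ08} showed that the second property implies the first. Li, Qiao, Wigderson, Wigderson and Zhang \cite{LQWWZ} disproved the converse. Their main theorem gives constants $d$ and $\mu>0$, and in every large dimension a unitary $d$-tuple with dimension expansion at least $\mu$ and arbitrarily small gap. It is obtained by replacing each member $U_i$ of a dimension expander by a tiny power $U_i^s$. To our knowledge this is still the strongest separation. Related work has settled their question about Schatten norms \cite{EM24} and determined the best possible dimension expansion \cite{Rei22,JR26}.

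Such an example need not reflect a difference of substance. If the $U_i$ are involutions, with the obvious choice of logarithms, then $I$ and $U_i^s$ span the same space as $I$ and $U_i$. The gap has then been lost only through a poor choice of weights, as happens to a very lazy walk on an expander graph. Dimension expansion depends neither on such weights nor on the inner product. A fair converse to the Lubotzky--Zelmanov theorem should therefore allow both to be chosen optimally. For graphs, optimizing the weights leads to the fastest mixing Markov chain \cite{BDX04}, whose gap does satisfy a Cheeger inequality with respect to vertex expansion \cite{OZ22}. For tuples, optimizing the inner products is operator scaling \cite{Gur04,KLR21}.

We show that this fair converse is false, even for optimal dimension expanders, and even if long products of the matrices are allowed. We then show that it fails for signed permutation matrices, where there is no small parameter to blame. Lastly, we give a complexity-theoretic obstruction to every other efficient repair.

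\subsection{Definitions of expansion and of the intrinsic gap}

Let $\vB=(B_1,\dots,B_d)\in\M(n,\C)^d$. For a subspace $V\le\C^n$, put $\partial_\vB V=\dim(V+\sum_iB_iV)-\dim V$.

\begin{definition}
The \emph{dimension expansion} $\mu(\vB)$ is the minimum of $\partial_\vB V/\dim V$ over all $V$ with $1\le\dim V\le n/2$. We write $\mu_{\max}(n,d)$ for its maximum over $\M(n,\C)^d$.
\end{definition}

Reineke \cite[Theorem 1.1]{Rei22} proved that $\inf_n\mu_{\max}(n,d)=(d+1-\sqrt{d^2-2d+5})/2$ for $d\ge2$. This is $0.38\ldots$ for $d=2$, and it tends to $1$ as $d$ grows.

A tuple $\vC=(C_1,\dots,C_e)$ is \emph{doubly stochastic} if $\sum_jC_jC_j^*=\sum_jC_j^*C_j=eI$. Its channel $\Phi_\vC(X)=\frac1e\sum_jC_jXC_j^*$ fixes $I$, preserves the trace, and is a contraction in the Hilbert--Schmidt norm $\norm\cdot$. Two measures of its gap appear in \cite{LQWWZ}:
\[
\gamma(\vC)=1-\max_X\norm{\Phi_\vC(X)},\qquad \lambda(\vC)=\min_X\norm{X-\Phi_\vC(X)},
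\]
where $X$ ranges over traceless matrices of norm one.

Let $\cP_L$ be the space of noncommutative polynomials in $d$ variables of degree at most $L$, and let $\cP_L(\vB)=\{f(\vB):f\in\cP_L\}$. For instance, $\cP_1(\vB)$ is the span of $I,B_1,\dots,B_d$.

\begin{definition}
The \emph{intrinsic gap of degree $L$}, denoted $\gamma_L(\vB)$, is the supremum of $\gamma(\vC)$ over all invertible $g,h$ and all doubly stochastic tuples $\vC$, of any length, whose members lie in $g\,\cP_L(\vB)\,h$.
\end{definition}

This parameter also controls $\lambda$. For $X$ of norm one, the parallelogram law gives $\norm{X-\Phi_\vC(X)}^2\le4-\norm{X+\Phi_\vC(X)}^2$. Applying the definition to $\vC$ with $e$ copies of $I$ appended, we get $\lambda(\vC)^2\le8\gamma_L(\vB)$ whenever the members of $\vC$ lie in $g\,\cP_L(\vB)\,g^{-1}$.

\subsection{Main results}

The Lubotzky--Zelmanov implication extends to the intrinsic gap.

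\begin{proposition}\label{prop:positive}
Every tuple $\vB\in\M(n,\C)^d$ satisfies $\gamma_L(\vB)\le2(1+d+\dots+d^{L-1})\,\mu(\vB)$. In particular, $\mu(\vB)\ge\gamma_1(\vB)/2$.
\end{proposition}

Our main theorem rules out any inequality in the other direction.

\begin{theorem}\label{thm:main}
An optimal dimension expander may be a poor quantum expander in every basis and for every choice of weights. More precisely, for all $d,n\ge2$ and $\varepsilon>0$, there is a tuple $\vB\in\U(n)^d$ with entries in $\mathbb Q(i)$ such that
\begin{enumerate}
\item[\rm(1)] $\mu(\vB)=\mu_{\max}(n,d)$;
\item[\rm(2)] $\lambda(\vB)<\varepsilon$;
\item[\rm(3)] $\gamma_L(\vB)\le80L^2d^{L/2}/n$ for every $L\ge1$;
\item[\rm(4)] $\gamma_L(\vB)=1$ for every $L\ge2\lceil\log_dn\rceil$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) give the main theorem of \cite{LQWWZ} with the optimal constant, in every degree and dimension. The real content is (3). Taking $L=1$, we get $\gamma_1(\vB)\to0$ whenever $d=o(n^2)$, whereas a generic tuple with $d\ge n^2$ spans all matrices and has $\gamma_1=1$. For fixed $d$, we get $\gamma_L(\vB)\to0$ for all $L\le2\log_dn-5\log_d\log n$. By (4), which comes from a theorem of Klep and \v Spenko \cite{KS16}, this range is sharp for these tuples up to the second-order term. Since the entries lie in $\mathbb Q(i)$, applying a field automorphism of $\C$ does not help either.

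The tuples of Theorem~\ref{thm:main} are small perturbations of reducible ones. The equivalence for graphs concerns unweighted graphs, so one may hope to recover it in an equally discrete setting. Permutation matrices have a common fixed vector, and the closest candidates are signed permutation matrices.

\begin{theorem}\label{thm:signed}
The separation persists for pairs of signed permutation matrices. More precisely, there are constants $\mu_0,K>0$ such that, for infinitely many $n$, some pair $\vB$ of $n\times n$ signed permutation matrices satisfies $\mu(\vB)\ge\mu_0$ and
\[
\gamma_L(\vB)\le K\,2^L\,\frac{\log n}{n}\qquad\text{for every }L\ge1.
\]
\end{theorem}

In particular, the converse of the Lubotzky--Zelmanov theorem fails for irreducible representations of finite groups. Here the obstruction is algebraic: the pair commutes, up to an error of rank $O(\log n)$, with a matrix that has no large eigenspace.

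\subsection{Connections with graph partitioning}

It remains conceivable that some cleverer relaxation characterizes dimension expansion. For a graph $G$ on $[k]$ with nonnegative rational weights $w_{uv}$, let $h(G)=\min_{1\le|S|\le k/2}w(S,S^c)/|S|$, where $w(S,S^c)$ is the weight of the cut. There is no normalization by the degree, so $h(G)$ scales with the weights.

\begin{theorem}\label{thm:reduction}
There are a constant $\mu_0>0$ and a deterministic polynomial-time algorithm which turns a weighted graph $G$ into a pair $\vB$ of rational orthogonal matrices such that $\mu(\vB)\le h(G)$, and such that $\mu(\vB)\ge\mu_0$ if $h(G)\ge4$.
\end{theorem}

By rescaling the weights, an algorithm that distinguishes $\mu\le\varepsilon$ from $\mu\ge\mu_0$ approximates $h(G)$ within a factor $O(1/\varepsilon)$. Up to a factor of two, $h(G)/k$ is the value of uniform sparsest cut. A recent preprint of OpenAI \cite[Theorem 1.1]{OAI26} proves that, for every constant $C>1$, it is NP-hard to decide whether this value is at most a given rational $a$ or greater than $Ca$. We have not verified that proof, and we use it only in the next corollary.

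\begin{corollary}\label{cor:hard}
Assume \cite[Theorem 1.1]{OAI26}. For every $\varepsilon>0$, it is NP-hard to distinguish $\mu(\vB)\le\varepsilon$ from $\mu(\vB)\ge\mu_0$ for pairs of rational orthogonal matrices. Hence, unless $\mathrm P=\mathrm{NP}$, no parameter $\theta\ge0$ of such pairs that can be computed to any fixed precision in polynomial time has the property that, on every family, $\inf\theta>0$ if and only if $\inf\mu>0$.
\end{corollary}

\begin{proof}
We may take $\varepsilon$ rational and less than $\mu_0$. Set $C=8/\varepsilon$ and multiply the weights by $\varepsilon/(ka)$. The two cases become $h(G)\le\varepsilon$ and $h(G)\ge4$, so Theorem~\ref{thm:reduction} gives the first statement. If $\theta$ existed, then $\theta_0=\inf\{\theta:\mu\ge\mu_0\}$ and $\varepsilon_0=\inf\{\mu:\theta\ge\theta_0/2\}$ would be positive. Estimating $\theta$ would then solve the problem for any $\varepsilon<\varepsilon_0$.
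\end{proof}

For the edge expansion of bounded-degree graphs, the corresponding gap problem is easy for small $\varepsilon$, by Cheeger's inequality.

\subsection{Notation and basic facts}

We write $P_V$ for the orthogonal projection onto $V$, $E_{st}$ for the matrix units, and $[X,Y]=XY-YX$. The corank of a square matrix is the dimension of its kernel. Constants in $O(\cdot)$ are absolute.

For a single matrix $M$, the boundary $\partial_MV=\dim(V+MV)-\dim V$ is the rank of $P_{V^\perp}MP_V$. We use the metric $\dist(V,W)=\dim(V+W)-\dim(V\cap W)$ on subspaces. The following facts are immediate from the definitions.
\begin{itemize}
\item Both $\partial_{M+M'}V$ and $\partial_{MM'}V$ are at most $\partial_MV+\partial_{M'}V$, and scalars have boundary zero.
\item $|\partial_MV-\partial_MW|\le\dist(V,W)$.
\item $\partial_{M^*}V=\partial_MV^\perp$, and $\partial_{M^{-1}}V=\partial_MV$ if $M$ is invertible. So $\partial_MV=\partial_MV^\perp$ if $M$ is unitary.
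\end{itemize}

\subsection{Organization}

Section~\ref{sec:optimal} contains the proofs of Proposition~\ref{prop:positive} and Theorem~\ref{thm:main}. In Section~\ref{sec:signed} we develop a way of forcing almost invariant subspaces to be close to coordinate subspaces, and deduce Theorem~\ref{thm:signed}. Section~\ref{sec:cuts} uses the same tool for Theorem~\ref{thm:reduction}. Section~\ref{sec:open} lists what we could not settle.

\section{Optimal dimension expanders that contain no quantum expander}\label{sec:optimal}

The main technical result of this section says that the intrinsic gap is small near a reducible tuple, provided that no polynomial in that tuple is too singular. This is not a matter of continuity, because $g$ and $h$ range over a noncompact group and can magnify a tiny perturbation.

\begin{theorem}\label{thm:limit}
Let $n\ge5$, and let $\vB^0\in\M(n,\C)^d$ have an invariant subspace of dimension $\lfloor n/2\rfloor$. Suppose that $\corank f(\vB^0)\le\rho$ for every nonzero $f\in\cP_L$. Then $\limsup_{\vB\to\vB^0}\gamma_L(\vB)\le13\rho/n$.
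\end{theorem}

The hypothesis is supplied by the following estimate for generic tuples.

\begin{lemma}\label{lem:corank}
Let $d\ge2$ and $n,L\ge1$. For all $\vA$ outside a proper subvariety of $\M(n,\C)^d$, every nonzero $f\in\cP_L$ satisfies $\corank f(\vA)\le3L^2d^{L/2}$.
\end{lemma}

We first deduce the main theorem from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A proper subvariety of $\M(n,\C)^d$ meets $\U(n)^d$ in a closed nowhere dense set, since a polynomial that vanishes on an open subset of $\U(n)^d$ is zero. Part (3) has content only for the finitely many $L$ for which its right-hand side is less than $1$, and only if $n\ge5$. By Lemma~\ref{lem:corank}, there are unitary tuples $\vA$ and $\vA'$, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, that satisfy its conclusion for all these $L$.

Let $\vB^0=\vA\oplus\vA'$. Theorem~\ref{thm:limit}, with $\rho=6L^2d^{L/2}$, shows that (3) holds in a neighborhood of $\vB^0$. So does (2), because $\lambda$ is continuous and $\lambda(\vB^0)=0$.

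For given $r$ and $s$, the tuples admitting subspaces $V\le W$ of dimensions $r$ and $s$ with all $B_iV\le W$ form a subvariety, because flag varieties are projective. Hence (1) fails only on a proper subvariety. Klep and \v Spenko \cite{KS16} proved that if $d^{2\ell}\ge n^2$, then the words of length $2\ell$ in a generic $d$-tuple span $\M(n,\C)$. The doubly stochastic tuple $(\sqrt n\,E_{st})_{s,t}$ has $\gamma=1$, so (4) also fails only on a proper subvariety.

Thus all four parts hold on a nonempty open subset of $\U(n)^d$. By the Cayley transform, this set contains a point with entries in $\mathbb Q(i)$.
\end{proof}

All our upper bounds on gaps go through the following version of Tanner's inequality \cite{Tan84}. Call a subspace $V\le\C^a\otimes\C^n$ \emph{balanced} if each $n\times n$ block of $P_V-\frac{\dim V}{an}I$ is traceless. When $a=1$, every subspace is balanced.

\begin{lemma}\label{lem:tanner}
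Let $\vC$ be doubly stochastic, and let $V\le\C^a\otimes\C^n$ be balanced of dimension $r\ge1$. If $(I\otimes C_j)V\le W$ for all $j$, then $\dim W-r\ge\gamma(\vC)\,r\,(1-\frac r{an})$.
\end{lemma}

\begin{proof}
Put $s=\dim W$ and $\gamma=\gamma(\vC)$. The matrix $Y=(\mathrm{id}\otimes\Phi_\vC)(P_V)$ is positive semidefinite, has trace $r$, and has range in $W$. Splitting $P_V$ into its scalar part and its traceless blocks, we get
\[
\frac{r^2}s\le\norm Y^2\le\frac{r^2}{an}+(1-\gamma)^2\Big(r-\frac{r^2}{an}\Big)\le r-\gamma r\Big(1-\frac r{an}\Big).
\]
Hence $s\ge r$ and $s-r\ge\gamma s(1-\frac r{an})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Let $1\le\dim V\le n/2$, and write $V+\sum_iB_iV=V\oplus Z$. Every $f(\vB)$ with $f\in\cP_L$ maps $V$ into $W=V+\cP_{L-1}(\vB)Z$, and $\dim W-\dim V\le(1+\dots+d^{L-1})\partial_\vB V$. Apply Lemma~\ref{lem:tanner} to $h^{-1}V$ and $gW$.
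\end{proof}

To prove Theorem~\ref{thm:limit}, we replace $g$ and $h$ by their graphs, which lie in a compact Grassmannian. In the limit they become linear relations, and we transport the invariant subspace along these relations. The argument is in the spirit of the separatedness of moduli spaces of stable objects \cite{Lan75}.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\vB^t\to\vB^0$, and let $\vC^t$ be doubly stochastic with members $C^t_j=g_tf^t_j(\vB^t)h_t$, where $f_j^t\in\cP_L$. We must show that $\limsup\gamma(\vC^t)\le13\rho/n$. Passing to a subsequence, we assume that $\gamma(\vC^t)$ converges.

Mixing the members of a tuple by a unitary matrix does not change its channel. After doing so, adding or deleting zero matrices, and rescaling, we may assume that every $\vC^t$ has length $n^2$. Absorbing scalars into $g_t$, we may also assume that the vector of all coefficients of the $f^t_j$ has norm one, and that the $\lceil n/2\rceil$-th largest singular value of $h_t$ is $1$. Along a further subsequence, $\vC^t\to\vC$, $f^t_j\to f_j$, and
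\[
\{(v,h_tv):v\in\C^n\}\to R,\qquad \{(g_tu,u):u\in\C^n\}\to R',
\]
where $R$ and $R'$ are $n$-dimensional subspaces of $\C^n\oplus\C^n$. Put $D_j=f_j(\vB^0)$. The matrix $C^t_j\oplus f^t_j(\vB^t)$ maps the first graph into the second, so
\begin{equation}\label{eq:relation}
(C_j\oplus D_j)R\le R'\qquad\text{for all }j.
\end{equation}
Some $f_j$ is nonzero, so some $D_j$ has corank at most $\rho$.

For a subspace $F$ invariant under $\vB^0$, let
\[
V_F=\{v:(v,u)\in R\text{ for some }u\in F\},
\]
and define $W_F$ from $R'$ in the same way. By \eqref{eq:relation}, $C_jV_F\le W_F$ for all $j$.

\begin{claim}\label{claim:defect}
We have $\dim W_F-\dim V_F\le2\rho$.
\end{claim}

\begin{proof}
Let $J$ be the projection of $R$ to the second summand, and let $N=\{u:(0,u)\in R\}$. Define $J'$ and $N'$ from $R'$. The space $R\cap(\C^n\oplus F)$ has dimension $n+\dim F-\dim(J+F)$, and it projects onto $V_F$ with kernel $0\oplus(N\cap F)$. The same holds for $R'$. Therefore
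\[
\dim W_F-\dim V_F=\big[\dim(J+F)-\dim(J'+F)\big]+\big[\dim(N\cap F)-\dim(N'\cap F)\big].
\]
By \eqref{eq:relation}, every $D_j$ maps $J+F$ into $J'+F$ and $N\cap F$ into $N'\cap F$. Taking one of corank at most $\rho$ bounds each bracket by $\rho$.
\end{proof}

It remains to find an $F$ for which $V_F$ is neither too small nor too large. Put $q=\lceil n/2\rceil$. By the normalization of $h_t$, its graph has a $q$-dimensional subspace on which $\norm u\ge\norm v$, and an $(n-q+1)$-dimensional subspace on which $\norm u\le\norm v$. The limit $R$ inherits both. The first meets $V_{\{0\}}\oplus0$ trivially, and the second projects injectively into $V_{\C^n}$. Thus $\dim V_{\{0\}}\le n/2<\dim V_{\C^n}$.

Let $F_1$ be the given invariant subspace. In the chain $V_{\{0\}}\le V_{F_1}\le V_{\C^n}$, each step increases the dimension by at most $\lceil n/2\rceil\le3n/5$. So one of the three spaces has dimension $r\in[n/5,4n/5]$. Lemma~\ref{lem:tanner} and Claim~\ref{claim:defect} now give $2\rho\ge\gamma(\vC)\cdot4n/25$. As $\gamma(\vC^t)\to\gamma(\vC)$, the theorem follows.
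\end{proof}

Lemma~\ref{lem:corank} is proved by a dimension count. The weighted shifts used below are a standard device in noncommutative identity testing \cite{BW05}.

\begin{proof}[Proof of Lemma~\ref{lem:corank}]
Let $N=\dim\cP_L\le2d^L$ and $q=\lceil\sqrt N\rceil\le3d^{L/2}$. We will show that for each nonzero $f\in\cP_L$, the variety
\[
Z_f=\{\vA\in\M(n,\C)^d:\corank f(\vA)\ge L^2q\}
\]
is empty or has codimension at least $q^2$. This suffices. The pairs $([f],\vA)$ with $\vA\in Z_f$ then form a subvariety of $\mathbb P(\cP_L)\times\M(n,\C)^d$ of dimension at most $N-1+dn^2-q^2<dn^2$, and its projection to $\M(n,\C)^d$ is a proper subvariety.

Let $\ell=\deg f$, and let $\bar f$ be the homogeneous part of $f$ of degree $\ell$. If $\ell=0$, then $Z_f$ is empty. Otherwise put $b=\lfloor n/\ell\rfloor$. We may assume that $q\le b$, since otherwise $L^2q>n$.

Define $T_1,\dots,T_d\in\M(\ell,\C)$ by $T_ie_j=a_{ij}e_{j+1}$, with $j$ taken modulo $\ell$. The matrix $\bar f(\mathbf T)$ is diagonal. In each diagonal entry, distinct words contribute distinct monomials in the $a_{ij}$. So we can choose the $a_{ij}$ to make $\bar f(\mathbf T)$ invertible.

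The $b\times b$ matrices of corank at least $q$ form a cone of codimension $q^2$. Choose a linear space $\mathcal Y$ of dimension $q^2$ which meets this cone only in $0$. For $Y\in\mathcal Y$, let $\vA(Y)$ be the tuple with members $(T_i\otimes Y)\oplus0\in\M(n,\C)$. Then $\bar f(\vA(Y))=(\bar f(\mathbf T)\otimes Y^\ell)\oplus0$. If $Y\ne0$, the corank of this matrix is at most $\ell^2(q-1)+\ell-1<L^2q$.

On the other hand, suppose that $\vA_t\in Z_f$ tends to infinity and that $\vA_t/\norm{\vA_t}\to\vA$. Then $f(\vA_t)/\norm{\vA_t}^\ell\to\bar f(\vA)$, and so $\corank\bar f(\vA)\ge L^2q$. Hence the closure of $Z_f$ in $\mathbb P^{dn^2}$ misses the points at infinity of $\vA(\mathcal Y)$, which form a projective subspace of dimension $q^2-1$. By the projective dimension theorem, $\dim Z_f\le dn^2-q^2$.
\end{proof}

\section{Signed permutations that contain no quantum expander}\label{sec:signed}

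We now need to prove dimension expansion for specific tuples that have no spectral gap. The plan is to let some of the matrices force every almost invariant subspace to be close to a sum of blocks. One more matrix then has to expand only these finitely many sums.

Let $Z_m$ be the cyclic shift on $\C^m$. Let $\Sigma_m$ be the diagonal matrix whose first $\lfloor m/2\rfloor$ entries are $-1$ and whose other entries are $1$. We regard $\C^k\otimes\C^m$ as a sum of $k$ blocks of size $m$, and for $S\subseteq[k]$ we write $H_S$ for the sum of the blocks in $S$. For a unitary $U$ on this space, put
\[
\phi(U)=\min_{1\le|S|\le k/2}\frac{\partial_UH_S}{m|S|}\le1.
\]
Suppose that $m=p+1$ with $p$ prime. Let $A_1,A_2$ be the permutation matrices of $x\mapsto x+1$ and $x\mapsto-1/x$ on the projective line over $\mathbb F_p$. Let $\Delta_1,\dots,\Delta_k\in\U(m)$ be \emph{separated}, meaning that $\norm{\Delta_j-\Delta_l}^2\ge m$ for $j\ne l$. Set
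\[
R_1=I\otimes A_1,\quad R_2=I\otimes A_2,\quad R_3=I\otimes\Sigma_m,\quad R_4=\bigoplus_j\Delta_j,\quad R_5=U.
\]
We pack these five matrices into a unitary pair $\vB=(B_1,B_2)$ on $\C^{12}\otimes\C^k\otimes\C^m$:
\begin{equation}\label{eq:pair}
B_1=Z_{12}\otimes I,\qquad B_2=\bigoplus_{i=1}^5\begin{bmatrix}0&R_i^*\\R_i&0\end{bmatrix}\oplus\begin{bmatrix}0&-I\\I&0\end{bmatrix}.
\end{equation}

\begin{proposition}\label{prop:transfer}
There is an absolute constant $c>0$ such that the pair \eqref{eq:pair} satisfies $c\,\phi(U)\le\mu(\vB)\le\phi(U)$.
\end{proposition}

The gap of our example is bounded by the following algebraic criterion.

\begin{proposition}\label{prop:commutant}
Let $X\in\M(n,\C)$ have all eigenspaces of dimension less than $n/2$. Suppose that the ranges of all $[X,f(\vB)]$, for $f\in\cP_L$, lie in one subspace $Q$ of dimension $\rho$. Then $\gamma_L(\vB)\le2\rho/n$.
\end{proposition}

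Given these, Theorem~\ref{thm:signed} follows by taking a cyclic lift as in \cite{AR94,ACKM19} and adding one sign matrix.

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Let $k\ge3$. By Bertrand's postulate, there is an $m\in[9\ln k,20\ln k]$ with $m-1$ prime. Choose $a_1,\dots,a_m\in\mathbb Z/k$ such that $\sum_x\cos(2\pi ja_x/k)\le m/2$ for all $j\not\equiv0$. By Hoeffding's inequality, a random choice fails with probability at most $ke^{-m/8}<1$. Take
\[
R_4=\sum_xZ_k^{a_x}\otimes E_{xx},\qquad U=\Sigma_k\otimes I_m.
\]
Then \eqref{eq:pair} is a pair of signed permutation matrices of size $n=12km$.

We apply Proposition~\ref{prop:transfer} in the Fourier basis of $\C^k$. There $R_4=\bigoplus_j\Delta_j$ with $\Delta_j=\diag(e^{2\pi ija_x/k})_x$, and these matrices are separated by the choice of the $a_x$. Moreover $H_S=V_S\otimes\C^m$, where $V_S$ is spanned by $|S|$ characters of $\mathbb Z/k$.

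Let $|S|\le k/2$, and suppose that $v$ and $\Sigma_kv$ both lie in $V_S$. Each of $v\pm\Sigma_kv$ lies in $V_S$ and vanishes at $\lfloor k/2\rfloor\ge|S|$ consecutive positions. By the Vandermonde determinant both are zero, so $v=0$. Thus $\phi(U)=1$ and $\mu(\vB)\ge c$.

Now let $X=I_{12}\otimes Z_k\otimes I_m$, whose eigenspaces have dimension $n/k<n/2$. It commutes with $B_1$. The matrix $Z_k\otimes I_m$ commutes with $R_1,\dots,R_4$, and $[Z_k,\Sigma_k]$ has rank two. So the range $Q_0$ of $[X,B_2]$ has dimension at most $4m$. By the Leibniz rule, every $[X,f(\vB)]$ with $f\in\cP_L$ has range in $\cP_{L-1}(\vB)Q_0$, a space of dimension at most $2^L\cdot4m$. Proposition~\ref{prop:commutant} gives $\gamma_L(\vB)\le2^{L+3}m/n$.
\end{proof}

For Proposition~\ref{prop:commutant}, observe that the graph of $X$ is an almost invariant subspace of $\C^2\otimes\C^n$. To apply Lemma~\ref{lem:tanner} we must balance it, which we do by the method of Kempf and Ness \cite{KN79}.

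\begin{proof}[Proof of Proposition~\ref{prop:commutant}]
Let $\vC$ be doubly stochastic with members in $g\,\cP_L(\vB)\,h$, and let $\Gamma_X=\{(v,Xv):v\in\C^n\}\le\C^2\otimes\C^n$. Each $I\otimes f(\vB)$ maps $\Gamma_X$ into $\Gamma_X+(0\oplus Q)$. Hence all the $I\otimes C_j$ map $\Gamma=(I\otimes h^{-1})\Gamma_X$ into a common space of dimension at most $n+\rho$. The same holds for $(u\otimes I)\Gamma$, for any $u\in\mathrm{SL}_2(\C)$. By Lemma~\ref{lem:tanner} with $a=2$ and $r=n$, it suffices to make $(u\otimes I)\Gamma$ balanced.

Let the columns of $T$ be a basis of $\Gamma$, and put $F(u)=\det(T^*(u^*u\otimes I)T)$. Write $u^*u=y^*\diag(t,1/t)\,y$ with $y\in\mathrm{SU}(2)$ and $t\ge1$. By Cauchy--Binet, $F(u)=\sum_jt^{2j-n}w_j(y)$. Here $w_j(y)$ is the sum of the squared moduli of those maximal minors of $(y\otimes I)T$ that use exactly $j$ of the first $n$ rows.

For every line $\ell\le\C^2$, the space $\Gamma\cap(\ell\otimes\C^n)$ is zero or isomorphic to an eigenspace of $X$. So the first $n$ rows of $(y\otimes I)T$ have rank greater than $n/2$, and $\sum_{j>n/2}w_j(y)>0$. By compactness of $\mathrm{SU}(2)$, the ratio $F(u)/t$ is bounded away from zero. Therefore $F$ attains its minimum at some $u$.

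Differentiating $\log F(e^{sH}u)$ at $s=0$ gives $\Tr\big((H\otimes I)P_{(u\otimes I)\Gamma}\big)=0$ for every traceless Hermitian $H$. This says that $(u\otimes I)\Gamma$ is balanced.
\end{proof}

We turn to Proposition~\ref{prop:transfer}. The matrices $R_1,\dots,R_4$ form a direct sum of quantum expanders that are far from one another, of the kind studied by Pisier \cite{Pis14}. Let $\mathcal E$ be the orthogonal projection of $\M(km,\C)$ onto the matrices $\bigoplus_j\alpha_jI_m$.

\begin{lemma}\label{lem:poincare}
There is an absolute constant $\kappa>0$ such that $\sum_{i=1}^4\norm{[R_i,X]}^2\ge\kappa\norm{X-\mathcal E(X)}^2$ for all $X\in\M(km,\C)$.
\end{lemma}

\begin{proof}
Let $\eta^2$ be the left-hand side. By Selberg's theorem, the Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$ for the two generators above are expanders \cite[Theorem 4.4.2]{Lub94}. Equivalently, in any unitary representation, the distance from a vector to the invariant vectors is at most a constant times its largest displacement under the two generators. The action on the projective line is $2$-transitive. So $X$ is within $O(\eta)$ of a matrix $X'$ with blocks $\alpha_{jl}I+\beta_{jl}(J-I)$, where $J$ is the all-ones matrix.

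Let $X''$ have blocks $\alpha_{jl}I$. Since $\norm{[\Sigma_m,J]}^2=8\lfloor m/2\rfloor\lceil m/2\rceil\ge\norm{J-I}^2$, we have $\norm{X'-X''}\le\norm{[R_3,X']}=O(\eta)$. Finally, separation gives
\[
\norm{X''-\mathcal E(X'')}^2=m\sum_{j\ne l}|\alpha_{jl}|^2\le\norm{[R_4,X'']}^2=O(\eta^2).\qedhere
\]
\end{proof}

The argument of \cite{LZ08} now shows that an almost invariant subspace is close to some $H_S$ in norm. This is not enough, as we need closeness in rank. We obtain it by applying the same argument to every rescaling of the subspace, following the scaling method of Barthe \cite{Bar98} and Forster \cite{For02}. The set $S$ is read off from a point of minimum norm, as in Fujishige's work on polymatroids \cite{Fuj80}.

\begin{lemma}\label{lem:rigid}
For every $V\le\C^k\otimes\C^m$ there is a set $S\subseteq[k]$ with $\dist(V,H_S)\le\frac4\kappa\sum_{i=1}^4\partial_{R_i}V$.
\end{lemma}

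\begin{proof}
Let $\delta=\sum_{i=1}^4\partial_{R_i}V$ and $r=\dim V$; we may assume that $r\ge1$. Let the columns of $T$ be a basis of $V$. A \emph{base} is a set $\beta$ of $r$ independent rows of $T$. Let $y_\beta\in\mathbb Z^k$ count the rows of $\beta$ in each block, and let $\mathcal K$ be the convex hull of the $y_\beta$. We claim that
\begin{equation}\label{eq:polytope}
\sum_jx_j(1-x_j/m)\le2\delta/\kappa\qquad\text{for all }x\in\mathcal K.
\end{equation}
For $t\in\mathbb R^k$, put $g_t=\bigoplus_je^{t_j/2}I_m$ and
\[
\psi(t)=\log\det(T^*g_t^2T)=\log\sum_\beta|\det T_\beta|^2e^{\langle t,y_\beta\rangle}.
\]
The coordinates of $x=\nabla\psi(t)$ are the traces of the diagonal blocks of $P=P_{g_tV}$. So the left-hand side of \eqref{eq:polytope} equals $\norm{P-\mathcal E(P)}^2$.

For $i\le4$, the matrix $g_t$ commutes with $R_i$. Hence $(I-P)R_iP$ and $PR_i(I-P)$ are contractions of rank $\partial_{R_i}V$, and $\norm{[R_i,P]}^2\le2\partial_{R_i}V$. Lemma~\ref{lem:poincare} now gives \eqref{eq:polytope} for $x=\nabla\psi(t)$. For any $x\in\mathcal K$, the smooth function $\psi(t)-\langle x,t\rangle$ is bounded below, so its gradient takes arbitrarily small values. Thus $x$ is a limit of gradients of $\psi$, and the claim follows.

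Let $x$ be the point of $\mathcal K$ of least Euclidean norm, and let $S=\{j:x_j>m/2\}$. Give each row in block $j$ the weight $x_j$, and call it \emph{light} if $j\notin S$. Since $x$ minimizes $\langle x,\cdot\rangle$ on $\mathcal K$, it is a convex combination of the $y_\beta$ over bases $\beta$ of minimum weight. The light rows of such a base span all the light rows. Indeed, a light row outside their span could be exchanged for a row of $\beta$ that is not light, lowering the weight.

Hence $\sum_{j\notin S}x_j$ is the rank of the light rows, which is $r-\dim(V\cap H_S)$. As $\sum_jx_j=r$, we get $\dim(V\cap H_S)=\sum_{j\in S}x_j$. Therefore
\[
\dist(V,H_S)=\sum_{j\notin S}x_j+\sum_{j\in S}(m-x_j)\le2\sum_jx_j(1-x_j/m)\le4\delta/\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
The space $\C^{12}\otimes H_S$ is invariant under $B_1$, and its boundary under $B_2$ is $2\partial_UH_S$. This gives the upper bound.

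For the lower bound, let $1\le\dim V\le6km$ and $\delta=\partial_\vB V$. The matrix $\Pi=(I-B_2^2)/2$ projects onto the last two of the twelve summands, so $\Pi B_1\Pi B_1^{11}=E_{12,12}\otimes I$. It follows that each $E_{st}\otimes I$, and hence each $E_{11}\otimes R_i$, is a fixed polynomial in $B_1$ and $B_2$. So $V$ has boundary $O(\delta)$ under each of these matrices.

The space $\sum_{s,t}(E_{st}\otimes I)V$ has the form $\C^{12}\otimes W$ and is at distance $O(\delta)$ from $V$. Consequently $\partial_{R_i}W=O(\delta)$ for all $i\le5$. Lemma~\ref{lem:rigid} gives a set $S$ with $\dist(W,H_S)=O(\delta)$, and then $\partial_UH_S=O(\delta)$. Since $U$ is unitary, $\partial_UH_S\ge\phi(U)\,m\min(|S|,k-|S|)$. Finally, $V$ has at most half the total dimension and is at distance $O(\delta)$ from $\C^{12}\otimes H_S$, so
\[
\phi(U)\dim V\le\phi(U)\big(12m\min(|S|,k-|S|)+O(\delta)\big)=O(\delta).\qedhere
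\]
\end{proof}

\section{From sparse cuts to dimension expansion}\label{sec:cuts}

By Proposition~\ref{prop:transfer}, Theorem~\ref{thm:reduction} reduces to encoding the cuts of $G$ in the ranks of the off-diagonal blocks of one matrix. We use a product of many matrices, each moving a little information along every edge. The boundary of a product is at most the sum of the boundaries, and the work lies in showing that little is lost. For $S\subseteq[k]$, write $E_S$ for the sum of the corresponding blocks of $E=\C^k\otimes\C^D$.

\begin{proposition}\label{prop:network}
Given $G$, one can compute in polynomial time an integer $D\ge k$ and a rational matrix $M$ acting on $E$ such that
\begin{enumerate}
\item[\rm(1)] $\partial_ME_S\le D\,w(S,S^c)$ for all $S$;
\item[\rm(2)] if $h(G)\ge4$, then $\partial_ME_S\ge D|S|/32$ whenever $|S|\le k/2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
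Choose $m\in[2D,4D]$ with $m-1$ prime, and identify $\C^k\otimes\C^m$ with $E\oplus E\oplus(\C^k\otimes\C^{m-2D})$. Put
\[
N=\begin{bmatrix}0&-M^*\\M&0\end{bmatrix}\oplus0,\qquad U=2(I+N)^{-1}-I.
\]
As $N$ is rational and skew-symmetric, $U$ is rational and orthogonal. Moreover,
\[
\partial_UH_S=\partial_NH_S=\partial_ME_S+\partial_ME_{S^c}.
\]
So $\phi(U)\le h(G)$, and $\phi(U)\ge1/128$ if $h(G)\ge4$. The matrices $\Delta_j=Z_m^j$, for $j\in[k]$, are separated. By Proposition~\ref{prop:transfer}, the pair \eqref{eq:pair} has the required properties with $\mu_0=c/128$.
\end{proof}

In the construction of $M$, each vertex holds a polynomial and repeatedly overwrites some of its Taylor coefficients by those of its neighbors. The analysis uses the Wronskian bound of Guruswami and Kopparty \cite{GK16}. It takes the place of a random choice of coefficients, as it does in the recent work on bipartite matching \cite{CGGRT26,KS26}.

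\begin{lemma}[\cite{GK16}]\label{lem:wronskian}
Let $F$ be an $r$-dimensional space of complex polynomials of degree less than $D$. Suppose that, for each $\alpha$ in a finite subset of $\C$, the space $F$ contains $s_\alpha$ independent polynomials divisible by $(x-\alpha)^{e_\alpha}$. Then $\sum_\alpha s_\alpha(e_\alpha-r)\le rD$.
\end{lemma}

\begin{proof}
The Wronskian of a basis of $F$ is a nonzero polynomial of degree at most $rD$, and it is independent of the basis up to a scalar. Using a basis that contains the $s_\alpha$ given polynomials, we see that it vanishes at $\alpha$ to order at least $s_\alpha(e_\alpha-r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:network}]
Replace each weight by $\min(w_{uv},2k)$, rounded down to a multiple of $1/k$. No cut increases. If originally $h(G)\ge4$, then now $h(G)\ge3$, because capping preserves $h(G)\ge4$ and rounding costs a set $S$ at most $|S|$.

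Put $T=4k^2$ and $D=64k^3T^2$. Let $p_{uv}=w_{uv}/T$ for $u\ne v$, and let $p_{vv}=1-\sum_{u\ne v}p_{uv}\ge1/2$. Then $p$ is symmetric and stochastic, and every $p_{uv}D$ is an integer. Write $p(Y,Y')=\sum_{u\in Y,v\in Y'}p_{uv}$.

Identify $E$ with the space of tuples $(f_v)_{v\in[k]}$ of polynomials of degree less than $D$. Choose distinct integers $\alpha_{uv\tau}\in[k^2T]$, for $u,v\in[k]$ and $\tau\in[T]$. Let $M_\tau$ send $(f_u)$ to the tuple $(f'_v)$ defined by
\[
f'_v\equiv f_u\pmod{(x-\alpha_{uv\tau})^{p_{uv}D}}\qquad\text{for all }u.
\]
For each $v$ the exponents sum to $D$, so $f'_v$ exists and is unique by the Chinese remainder theorem. Let $M=M_T\cdots M_1$. This matrix is rational and computable in polynomial time.

The $(v,u)$ block of $M_\tau$ has rank at most $p_{uv}D$. Hence $\partial_{M_\tau}E_S\le D\,w(S,S^c)/T$, and (1) follows.

For (2), fix $S$ with $1\le|S|\le k/2$. The \emph{cost} of a sequence of sets $Y_0,\dots,Y_T\subseteq[k]$ is $\sum_{\tau=1}^Tp(Y_{\tau-1},Y_\tau^c)$. Call $A\subseteq S$ \emph{blocked} if some sequence with $Y_0=A$ and $Y_T\subseteq S$ has cost at most $|A|/8$. The empty set is blocked. A union of two disjoint blocked sets is blocked, as we see by taking unions of the two sequences.

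\begin{claim}\label{claim:small}
Every blocked set has size at most $|S|/2$.
\end{claim}

\begin{proof}
Suppose that $|Y_0|>|S|/2$, that $Y_T\subseteq S$, and that the terms $c_\tau=p(Y_{\tau-1},Y_\tau^c)$ have sum at most $|S|/8$. Since $p$ is doubly stochastic, $|Y_{\tau-1}|\le|Y_\tau|+c_\tau$. So $\frac38|S|\le|Y_\tau|\le\frac98|S|$ for all $\tau$. Both $Y_\tau$ and its complement therefore have size at least $\frac38|S|$, and $h(G)\ge3$ gives $p(Y_\tau,Y_\tau^c)\ge\frac98|S|/T$.

On the other hand, $p_{vv}\ge1/2$ implies that $|Y_{\tau-1}\setminus Y_\tau|\le2c_\tau$. Hence
\[
p(Y_{\tau-1},Y_{\tau-1}^c)\le c_\tau+|Y_\tau\setminus Y_{\tau-1}|\le3c_\tau+|Y_\tau|-|Y_{\tau-1}|.
\]
Summing over $\tau$ gives $\frac98|S|\le\frac38|S|+\frac12|S|$, a contradiction.
\end{proof}

\begin{claim}\label{claim:kernel}
Let $f=(f_v)\in E_S$ be nonzero, with every $f_v$ divisible by $x^{15D/16}$. If $Mf\in E_S$, then $\{v:f_v\ne0\}$ is blocked.
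\end{claim}

\begin{proof}
Let $f_{v,\tau}$ be the polynomial at $v$ after $\tau$ steps, let $Y_\tau=\{v:f_{v,\tau}\ne0\}$, and let $\sigma$ be the cost of this sequence. Let $F$ be the span of all the $f_{v,\tau}$, and $r=\dim F\le k(T+1)$. Let $r_0$ be the dimension of the span of the $f_{v,0}$, so that $1\le r_0\le|Y_0|$.

List the pairs $(v,\tau)$ in order of increasing $\tau$. Call a pair with $\tau\ge1$ \emph{new} if $f_{v,\tau}$ is outside the span of the polynomials listed before it. There are exactly $r-r_0$ new pairs.

The polynomial $f_{v,\tau}-f_{u,\tau-1}\in F$ vanishes at $\alpha_{uv\tau}$ to order at least $p_{uv}D$. It is nonzero in two disjoint situations:
\begin{itemize}
\item when $(v,\tau)$ is new, and these exponents sum to $(r-r_0)D$;
\item when $u\in Y_{\tau-1}$ and $v\notin Y_\tau$, and these exponents sum to $\sigma D$.
\end{itemize}
In addition, $F$ contains $r_0$ independent polynomials divisible by $x^{15D/16}$. Lemma~\ref{lem:wronskian} gives
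\[
(r-r_0)D+\sigma D+\tfrac{15}{16}r_0D-r(k^2T+k)\le rD.
\]
Since $r(k^2T+k)\le4k^3T^2=D/16$, we obtain $\sigma\le(r_0+1)/16\le|Y_0|/8$.
\end{proof}

Let $A$ be a maximal blocked set. Let $E'$ consist of the tuples in $E_{S\setminus A}$ whose entries are all divisible by $x^{15D/16}$. By Claim~\ref{claim:kernel} and the maximality of $A$, no nonzero element of $E'$ is mapped by $M$ into $E_S$. By Claim~\ref{claim:small}, $\partial_ME_S\ge\dim E'=|S\setminus A|D/16\ge D|S|/32$.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

Theorem~\ref{thm:main} locates the degree at which a quantum expander first appears only up to an additive $O(\log\log n)$. The error would become $O(1)$ if the factor $L^2$ could be removed from Lemma~\ref{lem:corank}. Also, part (4) of that theorem applies to generic tuples, and we have not proved a matching statement for every dimension expander.

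\begin{question}
Fix $d$ and $\mu>0$. Are there constants $K,c>0$ such that every $\vB\in\M(n,\C)^d$ with $\mu(\vB)\ge\mu$ satisfies $\gamma_L(\vB)\ge c$ for $L=\lceil K\log n\rceil$?
\end{question}

The pairs of Theorem~\ref{thm:signed} show that Schur's lemma has no robust form for dimension expanders: such a pair can almost commute with a matrix that is far from every scalar. We do not know how small the error can be.

\begin{question}
Can a dimension expander of bounded degree commute, up to errors of bounded rank, with a matrix that has $n$ distinct eigenvalues? Can the factor $\log n$ be removed from Theorem~\ref{thm:signed}?
\end{question}

\end{document}
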